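\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of the modulo $k$-orientation theorem for highly edge-connected signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An orientation of a signed graph is a modulo $k$-orientation if $k$ divides the difference between the outdegree and the indegree of each vertex. Lu, Miao, Tian and Zhang proved that, for odd $k\ge3$, edge connectivity $6k-10$ forces such an orientation in an essentially $k$-unbalanced signed graph, and Jafari showed that $2k+2$ suffices. We give a short proof of the bound $2k+2$, and hence of the bound $6k-10$, for all odd $k\ge3$ at once. The boundary of the orientation is chosen as a shortest vector in a suitable Euclidean norm. The only result we use from graph theory is Tutte's $f$-factor theorem.

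\medskip
\noindent\textbf{Keywords:} {\small signed graph, modulo orientation, edge connectivity, $f$-factor}
\end{abstract}

\section{Introduction}

Graphs are finite and have at least one vertex. Parallel edges and loops are allowed, and a loop adds two to the degree of its vertex. A graph is \emph{$\lambda$-edge-connected} if at least $\lambda$ edges leave each nonempty proper subset of its vertices.

In a \emph{signed graph} $G$, each edge $e$ has a sign $\sigma(e)\in\{1,-1\}$ and is accordingly called \emph{positive} or \emph{negative}. The negative edges form the spanning subgraph $G^-$, and $G$ is \emph{ordinary} if there are none. To \emph{switch} at a vertex is to negate the sign of every non-loop edge incident with it. The signed graphs that arise from $G$ by repeated switching are \emph{equivalent} to $G$, and the least number of negative edges in any of them is the \emph{negativeness} $\epsilon(G)$.

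We view an edge as a pair of half-edges. An \emph{orientation} $D$ directs each half-edge away from or toward its end. On a positive edge, exactly one half-edge is directed away from its end. On a negative edge, either both are (a \emph{sink edge}) or neither is (a \emph{source edge}). The \emph{boundary} $\partial_D(v)$ is the number of half-edges at $v$ directed away from $v$ minus the number directed toward $v$. We call $D$ a \emph{modulo $k$-orientation} if
$$
\partial_D(v)\equiv0\pmod k\quad\forall v\in V(G).
$$
If we switch at $v$ and reverse the half-edges at $v$, the only change to the boundary is that $\partial_D(v)$ is negated. So switching does not affect whether such an orientation exists.

For ordinary graphs and odd $k$, Thomassen~\cite{Thomassen} proved that large edge connectivity forces a modulo $k$-orientation. Lov\'asz, Thomassen, Wu and Zhang then obtained a linear bound.

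\begin{theorem}[\cite{LTWZ}]\label{thm: LTWZ}
If $k\ge3$ is odd and $G$ is a $(3k-3)$-edge-connected ordinary graph, then $G$ has a modulo $k$-orientation.
\end{theorem}

Signed graphs need a further hypothesis. Each negative edge adds $\pm2$ to $\sum_v\partial_D(v)$, and each positive edge adds $0$. For odd $k$, this sum cannot be a multiple of $k$ when the number of negative edges is odd and smaller than $k$. Following Zhu~\cite{Zhu}, we call $G$ \emph{essentially $k$-unbalanced} if no signed graph equivalent to $G$ has such a number of negative edges. Under this hypothesis, Zhu~\cite{Zhu} showed that edge connectivity $6k-7$ is enough, and Wu, Ye, Zang and Zhang~\cite{WYZZ} showed that $8$ is enough for $k=3$. Theorem~\ref{thm: main} below is due to Lu, Miao, Tian and Zhang, and Theorem~\ref{thm: strong} to Jafari.

\begin{theorem}[\cite{LMTZ}]\label{thm: main}
If $k\ge3$ is odd and $G$ is a $(6k-10)$-edge-connected signed graph that is essentially $k$-unbalanced, then $G$ has a modulo $k$-orientation.
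\end{theorem}

\begin{theorem}[{\cite[Theorem~24]{Jafari}}]\label{thm: strong}
If $k\ge3$ is odd and $G$ is a $(2k+2)$-edge-connected signed graph that is essentially $k$-unbalanced, then $G$ has a modulo $k$-orientation.
\end{theorem}

For $k=3$, Lu, Tian and Wu~\cite{LTW} have since lowered the bound to $6$ by an argument specific to that modulus.

The proof of Theorem~\ref{thm: main} in~\cite{LMTZ} quotes the case $k=3$ from~\cite{WYZZ}. For $k\ge5$, it analyses a minimal counterexample using Mader's splitting theorem, the extension theorem behind Theorem~\ref{thm: LTWZ}, Kneser's addition theorem, and a theorem on subgraphs with forbidden degrees. Jafari's proof builds a fractional orientation from an approximation lemma for the cycle space. He deduces that lemma from a result of Alon, Buci\'c and Davies~\cite{ABD} and Edmonds' matroid partition theorem, and also proves it directly in an appendix. The fractional orientation is rounded using inequalities for subgraphs with prescribed degrees. Signed graphs with few negative edges are reduced to a separate theorem on ordinary graphs, which has its own rounding lemma.

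We give a shorter proof of Theorems~\ref{thm: main} and~\ref{thm: strong}. It keeps Jafari's plan of a geometric step followed by a factor theorem. The simplification is that maximizing one function of a matrix, and differentiating it once, yields the inequalities needed for Tutte's $f$-factor theorem directly. We need no cycle space, matroid partition, tree packing or limit argument, and no theorem on modulo orientations of ordinary graphs. The same two lemmas serve for every odd $k\ge3$ and every value of $\epsilon(G)$.

Choosing a shortest vector of a lattice coset in a well-chosen norm is the method of~\cite{ABD}, which Jafari brought to orientations. Naserasr~\cite{Naserasr} gave a version of it based on weighted spanning trees and electrical flows; as he does, we raise an exponent slightly so that an extremum is attained. Our norm is a regularized form of the radial isotropic position of Barthe~\cite{Barthe} and Forster~\cite{Forster}. Orienting the negative edges in advance when they are few is also done in~\cite{Jafari,LMTZ}.

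In Section~\ref{sec: prelim} we derive from Tutte's theorem a sufficient condition for a vector to be the boundary of an orientation. Section~\ref{sec: vectors} contains the geometric lemma, and Section~\ref{sec: proof} combines the two.

\section{Preliminaries}\label{sec: prelim}

Let $H$ be a signed graph with vertex set $V$. We write $d_H(v)$ for the degree of $v$, $\delta_H(X)$ for the set of edges with exactly one end in $X$, and $e_H(S,T)$ for the number of edges between disjoint sets $S$ and $T$. For $x\in\R^V$ and $X\subseteq V$, put $x(X)=\sum_{v\in X}x(v)$. The standard inner product and norm on $\R^V$ are $x\cdot y$ and $|x|$, and $\mathbf 1_v$ is the unit vector at $v$. Congruences between vectors are read coordinatewise.

Given an orientation of $H$, an edge $e=uv$ contributes to the boundary a vector
$$
b_e=\pm(\mathbf 1_u-\sigma(e)\mathbf 1_v),
$$
where the sign depends on the direction of $e$. Thus $b_e(V)=0$ if $e$ is positive, and $b_e(V)=\pm2$ if $e$ is negative. Call $y\in\Z^V$ \emph{admissible} for $H$ if
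$$
y(v)\equiv d_H(v)\pmod 2\quad\forall v\in V,
\qquad
y(V)\equiv2|E(H^-)|\pmod 4.
$$
The boundary of any orientation of $H$ is admissible. For $p\in\R^V$, let
$$
\|p\|_H=\sum_{e\in E(H)}|p\cdot b_e|=\sum_{e=uv\in E(H)}|p(u)-\sigma(e)p(v)|,
$$
and let $\omega_H(p)$ be the number of components of the subgraph of $H$ induced by $\{v\in V:p(v)=0\}$.

An \emph{$f$-factor} of a graph is a spanning subgraph in which each vertex $v$ has degree $f(v)$.

\begin{lemma}[{Tutte~\cite{Tutte}, see also~\cite[Chapter~3]{AK}}]\label{lem: Tutte}
Let $J$ be a graph and let $f\colon V(J)\to\Z$. For disjoint $S,T\subseteq V(J)$, let $q(S,T)$ be the number of components of $J-(S\cup T)$ whose vertex set $K$ has $f(K)+e_J(K,T)$ odd, and put
$$
\gamma(S,T)=f(S)-f(T)+\sum_{v\in T}d_J(v)-e_J(S,T)-q(S,T).
$$
Then $\gamma(S,T)\equiv f(V(J))\pmod 2$, and $J$ has an $f$-factor if and only if $\gamma(S,T)\ge0$ for all such $S$ and $T$.
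\end{lemma}

This is usually stated for $f\ge0$. The restriction is immaterial, since the congruence depends only on parities, and $f(v)<0$ gives $\gamma(\{v\},\emptyset)<0$. We transfer the lemma to signed graphs by the standard device of subdividing the positive edges.

\begin{lemma}\label{lem: boundary}
Let $H$ be a signed graph with vertex set $V$, and let $y\in\Z^V$ be admissible for $H$. If
\begin{equation}\label{eq: criterion}
p\cdot y+2\omega_H(p)<\|p\|_H+4\quad\forall p\in\{0,1,-1\}^V,
\end{equation}
then $H$ has an orientation with boundary $y$.
\end{lemma}

\begin{proof}
Subdivide each positive edge of $H$ once, and call the resulting unsigned graph $J$. Put $f(v)=\frac12(d_H(v)+y(v))$ for $v\in V$, and $f(w)=1$ for each new vertex $w$. Since $y$ is admissible, $f$ is integer-valued, and $f(V(J))=|E(J)|+\frac12y(V)$ is even because both terms have the parity of $|E(H^-)|$.

Given an $f$-factor of $J$, direct a half-edge of $H$ away from its end exactly when the corresponding edge of $J$ lies in the factor. This is an orientation of $H$, and its boundary at $v$ is $2f(v)-d_H(v)=y(v)$. As $\gamma(S,T)$ is even, by Lemma~\ref{lem: Tutte} it suffices to show that $\gamma(S,T)>-2$ for all disjoint $S,T\subseteq V(J)$.

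Let $\pi$ be $1$ on $T$, $-1$ on $S$ and $0$ on the rest of $V(J)$, and let $p$ be its restriction to $V$. Substituting the definition of $f$ gives
\begin{equation}\label{eq: gamma}
\begin{aligned}
2\gamma(S,T)&=\sum_{v\in S\cup T}d_J(v)-2e_J(S,T)-p\cdot y-2q(S,T)\\
&=\sum_{uv\in E(J)}|\pi(u)+\pi(v)|-p\cdot y-2q(S,T).
\end{aligned}
\end{equation}
Call the new vertex $w$ on a positive edge $uv$ \emph{exceptional} if $\pi(u)=\pi(v)\ne-\pi(w)$, and let $s$ be the number of exceptional vertices. We always have
$$
|\pi(u)+\pi(w)|+|\pi(w)+\pi(v)|\ge|p(u)-p(v)|,
$$
and the two sides differ by at least $2$ if $w$ is exceptional. So the sum over $E(J)$ in~\eqref{eq: gamma} is at least $\|p\|_H+2s$.

Next we show that $q(S,T)\le\omega_H(p)+s$. Let $Z=\{v\in V:p(v)=0\}$. The components of $J-(S\cup T)$ that meet $Z$ correspond to those of $H[Z]$ after deleting each positive edge whose new vertex lies in $S\cup T$. These new vertices are exceptional, and each deletion adds at most one component. Any other component is a single new vertex $w$ whose neighbours lie in $S\cup T$. Since $f(w)=1$, it counts toward $q(S,T)$ only if $e_J(\{w\},T)\in\{0,2\}$, and then $w$ is exceptional. This proves the bound on $q(S,T)$.

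Now \eqref{eq: gamma} and~\eqref{eq: criterion} give $2\gamma(S,T)\ge\|p\|_H-p\cdot y-2\omega_H(p)>-4$.
\end{proof}

\section{Short vectors with modular constraints}\label{sec: vectors}

To use Lemma~\ref{lem: boundary}, we need a vector $y$ that satisfies given congruences and makes $p\cdot y$ small compared with $\|p\|_H$ for all $p$. The next lemma supplies one.

\begin{lemma}\label{lem: short}
Let $k,m$ be positive integers, let $\theta>1/m$, and let $W$ be a subspace of $\R^V$. Let $b_1,\dots,b_r\in W\cap\Z^V$, with repetitions allowed, and let $Y$ be a nonempty subset of $W\cap\Z^V$. Suppose that
\begin{itemize}
\item[\rm (i)] for every subspace $U$ of $W$, there are at least $m(\dim W-\dim U)$ indices $i$ with $b_i\notin U$;
\item[\rm (ii)] $y\pm2kb_i\in Y$ for all $y\in Y$ and all $i$.
\end{itemize}
Then some $y\in Y$ satisfies
$$
p\cdot y\le k\theta\sum_{i=1}^r|p\cdot b_i|\quad\forall p\in\R^V.
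$$
\end{lemma}

\begin{proof}
We may assume that $n=\dim W\ge1$, as otherwise $y=0$ works. By~(i), the $b_i$ span $W$ and $r\ge mn$. For a linear map $A\colon W\to W$, put
$$
P(A)=\prod_{i=1}^r\bigl(1+|Ab_i|^2\bigr),
\qquad
\Phi(A)=\frac{(\det A)^2}{P(A)^{\theta}}.
$$

We first show that $\Phi$ attains a maximum. Given $A$, number the vectors so that $a_i=1+|Ab_i|^2$ satisfies $a_1\ge\dots\ge a_r$. For $1\le j\le n$, the span of $\{b_i:i\ge mj\}$ misses fewer than $mj$ of the vectors, so by~(i) its dimension exceeds $n-j$. Hence we can pick indices $i_j\ge mj$, for $j=n,n-1,\dots,1$ in turn, so that $b_{i_1},\dots,b_{i_n}$ form a basis of $W$. The Gram determinant of this basis is a positive integer, and applying $A$ multiplies it by $(\det A)^2$. By Hadamard's inequality, a Gram determinant is at most the product of the squared lengths of the vectors. Therefore
$$
(\det A)^2\le\prod_{j=1}^n|Ab_{i_j}|^2\le\prod_{j=1}^na_{mj}\le(a_1a_2\cdots a_{mn})^{1/m}\le P(A)^{1/m}.
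$$
Thus $\Phi(A)\le P(A)^{1/m-\theta}$. Since the $b_i$ span $W$, this tends to $0$ as the norm of $A$ tends to infinity. As $\Phi$ is continuous and is positive at the identity, it attains its maximum at an invertible map. Fix such a map $A$.

Choose $y\in Y$ with $|Ay|$ minimum, which is possible because $Y\subseteq\Z^V$ and $A$ is invertible. By~(ii), $|Ay\pm2kAb_i|^2\ge|Ay|^2$, that is,
\begin{equation}\label{eq: shortest}
|Ay\cdot Ab_i|\le k|Ab_i|^2\quad\forall i.
\end{equation}
Now let $p\in\R^V$. For $t\in\R$, define $A_t\colon W\to W$ by $A_tx=A\bigl(x+t(p\cdot x)y\bigr)$. Then $\det A_t=(1+t\,p\cdot y)\det A$. Since $\Phi(A_t)$ is largest at $t=0$,
$$
0=\frac12\,\frac{d}{dt}\log\Phi(A_t)\Big|_{t=0}
=p\cdot y-\theta\sum_{i=1}^r\frac{Ay\cdot Ab_i}{1+|Ab_i|^2}\,(p\cdot b_i).
$$
By~\eqref{eq: shortest}, each fraction in the sum has absolute value at most $k$, and the lemma follows.
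\end{proof}

\section{Proof of Theorems~\ref{thm: main} and~\ref{thm: strong}}\label{sec: proof}

Since $6k-10\ge2k+2$ for all $k\ge3$, Theorem~\ref{thm: main} is a consequence of Theorem~\ref{thm: strong}.

\begin{proof}[Proof of Theorem~\ref{thm: strong}]
Write $V=V(G)$, and switch so that $G$ has exactly $\epsilon(G)$ negative edges. Define a set $N$ of edges, to be oriented in advance, and a subspace $W$ of $\R^V$ by
$$
\begin{array}{lll}
N=\emptyset, & W=\R^V, & \text{if }\epsilon(G)\ge k+1,\\[2pt]
N=E(G^-), & W=\{x\in\R^V:x(V)=0\}, & \text{if }\epsilon(G)\le k.
\end{array}
$$
Let $H=G-N$. In both cases $|N|\le k$. For any $c\ge2$ pairwise disjoint nonempty sets $X_1,\dots,X_c\subseteq V$, the edge connectivity of $G$ gives
\begin{equation}\label{eq: cuts}
\sum_{i=1}^c|\delta_H(X_i)|\ge(2k+2)c-2|N|.
\end{equation}

We fix an orientation $D_0$ of $G$. If $\epsilon(G)\ge k+1$, it is arbitrary. Otherwise $|N|$ is even or equal to $k$, because $G$ is essentially $k$-unbalanced. We then make exactly half of the edges of $N$ sink edges if $|N|$ is even, and all of them if $|N|=k$, so that $\partial_{D_0}(V)\in\{0,2k\}$. Let $b_e$ be the contribution of $e$ to $\partial_{D_0}$, and note that $b_e\in W$ for every $e\in E(H)$. Put $g=\sum_{e\in N}b_e$ and
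$$
Y=\{y\in W\cap\Z^V: y\text{ is admissible for }H\text{ and }y+g\equiv0\ (\mathrm{mod}\ k)\}.
$$
It suffices to orient $H$ so that its boundary lies in $Y$. The two claims below verify the hypotheses of Lemma~\ref{lem: short} with $m=k+1$.

\begin{claim}\label{cl: Y}
The set $Y$ is nonempty, and $y\pm2kb_e\in Y$ for all $y\in Y$ and $e\in E(H)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl: Y}]
As $k$ is odd, there is $x\in\Z^V$ with $\partial_{D_0}+4x\equiv0\pmod k$. If $\epsilon(G)\le k$, then $k$ divides $x(V)$, and we change one coordinate by a multiple of $k$ to get $x(V)=0$. So in both cases we may take $x\in W$. The vector $\partial_{D_0}-g=\sum_{e\in E(H)}b_e$ lies in $W$ and is admissible, being the boundary of an orientation of $H$. Hence $\partial_{D_0}-g+4x\in Y$. The second assertion holds because $b_e\in W$ and $b_e(V)$ is even.
\end{proof}

\begin{claim}\label{cl: rank}
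Let $U$ be a subspace of $W$ with $\dim W-\dim U=j\ge1$, and let $F=\{e\in E(H):b_e\notin U\}$. Then $|F|\ge(k+1)j$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl: rank}]
Let $U^\perp$ be the orthogonal complement of $U$ in $\R^V$, and let $c$ be the number of components of $H-F$. Each $p\in U^\perp$ satisfies $p(u)=\sigma(e)p(v)$ for every edge $e=uv$ of $H-F$, so it is determined by its values at one vertex of each component. Thus $c\ge\dim U^\perp$. This means that $c\ge j$ if $\epsilon(G)\ge k+1$, and $c\ge j+1$ if $\epsilon(G)\le k$.

If $c\ge2$, then \eqref{eq: cuts}, applied to the components of $H-F$, gives $|F|\ge(k+1)c-|N|$. In both cases this is at least $(k+1)j$.

If $c=1$, then $j=1$, $\epsilon(G)\ge k+1$ and $H=G$. Moreover, $U^\perp$ is spanned by some $p\in\{1,-1\}^V$. Switching at the vertices where $p$ is $-1$ makes every edge outside $F$ positive, so $|F|\ge\epsilon(G)\ge k+1$.
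\end{proof}

\noindent\textbf{The final step.}
Choose $\theta>1/(k+1)$ so close to $1/(k+1)$ that $k\theta\|p\|_H\le\frac{k}{k+1}\|p\|_H+1$ for each of the finitely many $p\in\{0,1,-1\}^V$. By Claims~\ref{cl: Y} and~\ref{cl: rank}, Lemma~\ref{lem: short} applies to the vectors $b_e$ with $e\in E(H)$. It gives $y\in Y$ such that
\begin{equation}\label{eq: first}
p\cdot y\le\frac{k}{k+1}\|p\|_H+1\quad\forall p\in\{0,1,-1\}^V.
\end{equation}
We also have
\begin{equation}\label{eq: second}
2\omega_H(p)\le\frac{1}{k+1}\|p\|_H+2\quad\forall p\in\{0,1,-1\}^V.
\end{equation}
This is clear if $\omega_H(p)\le1$. Otherwise, apply~\eqref{eq: cuts} to the components counted by $\omega_H(p)$. An edge of $H$ that leaves one of them has $p=0$ at one end and $p=\pm1$ at the other. It is therefore counted once in~\eqref{eq: cuts} and contributes $1$ to $\|p\|_H$. Hence $\|p\|_H\ge(2k+2)\omega_H(p)-2k$, which implies~\eqref{eq: second}.

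Adding \eqref{eq: first} and~\eqref{eq: second} gives $p\cdot y+2\omega_H(p)\le\|p\|_H+3$. By Lemma~\ref{lem: boundary}, $H$ has an orientation with boundary $y$. Orienting $N$ as in $D_0$ extends it to an orientation of $G$ with boundary $y+g\equiv0\pmod k$.
\end{proof}

\end{document}
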